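\documentclass[preprint,aps,pre,eqsecnum,amsmath,amssymb]{revtex4}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bu}{{\bf u}}
\newcommand{\ez}{{\bf e}_z}
\newcommand{\cC}{{\cal C}}

\begin{document}

\title{Oscillatory convection in binary mixtures: frequency, mean stratification, and mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The relation between the frequency $\omega$ of binary mixture convection and its
degree of mixing $M$ is derived from the untruncated field equations with rigid,
impermeable plates. For weak negative Soret coupling near onset, every
two-dimensional solution of given wavelength is proved to obey an oscillator
equation whose squared frequency is a weighted mean $S$ of the vertical
concentration gradient. This includes traveling waves, standing waves, chaotic
states, and transients, and the error is uniform in the P\'eclet number. The
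empirical relation $\omega/\omega_H\simeq M$, with $\omega_H$ the Hopf frequency,
is not universal. Transients are limited only by a sharp bound proportional to
$\sqrt M$. For relaxed traveling waves $M\omega_H/\omega$ is determined by
quadratures. It stays between two positive constants, starts at one, and tends
for slow waves to an explicit value that exceeds $\sqrt{3/2}$ at wavelength two.
\end{abstract}

\maketitle

\section{Introduction}

In a binary fluid heated from below, the Soret effect turns the temperature
gradient into a concentration gradient. For negative separation ratio $\psi$ the
resulting layering provides a restoring force, and convection sets in with
oscillations \cite{CH93}. The flow then stirs the layering that makes it
oscillate. In liquids the Lewis number $L$ is small, so the concentration field
develops plateaus and thin layers while velocity and temperature are still almost
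harmonic. Small-amplitude expansions fail once the flow is as fast as the wave
\cite{HBL97}.

Simulations show a simple regularity in this strongly nonlinear regime. The
frequency $\omega$, reduced by its Hopf value $\omega_H$, follows the mixing
number $M$, the rms concentration reduced by its conductive value:
\begin{equation}\label{old}
\omega/\omega_H\simeq M .
\end{equation}
This was found for traveling waves (TWs) \cite{HBL97} and for transients
\cite{FL}. Jung, Matura, and L\"ucke \cite{JML} extended it to the standing waves
(SWs) of Ref.~\cite{MJL} and proposed it as a universal law. For TWs it is
reproduced by a few-mode Galerkin model \cite{HLM}. We know of no derivation from
the field equations.

Two other lines of work are close to ours. Bensimon, Pumir, and Shraiman
\cite{BPS} described nonlinear TWs by a formal small-$\psi$ expansion, in which
the concentration is advected by the rolls of the pure fluid. The other line
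links the frequency to the mean stratification, an idea already contained in
few-mode models \cite{HLM}. For thermosolutal convection, Turton, Tuckerman, and
Barkley \cite{TTB} found numerically that linearizing about the time-averaged
fields predicts the frequency of TWs but not of SWs. Their explanation requires a
nearly monochromatic oscillation; see also Ref.~\cite{BT}.

Here we prove, for weak Soret coupling, a law that replaces Eq.~(\ref{old}):
\begin{equation}\label{new}
\ddot A+\omega_H^2S(t)A\simeq0,\qquad
S=\frac{\av{f^2\partial_zC}}{|\psi|\av{f^2}} .
\end{equation}
$A$ is the complex flow amplitude, $f(z)$ the critical velocity profile, and $C$
the concentration. Equation (\ref{new}), in the precise form of Theorem 1, holds
for all solutions, however anharmonic the concentration is, and uniformly as
$L\to0$. With it we determine what remains of Eq.~(\ref{old}): only an inequality
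for transients, and a law up to a bounded, nonconstant factor for relaxed TWs.

Section \ref{system} defines the system. Section \ref{osc} contains the
oscillator equation and its consequences for SWs, transients, and the
SW$\to$TW transition. Relaxed TWs are treated in Sec.~\ref{tw}, and
Sec.~\ref{concl} summarizes the results and their limits.

\section{System}\label{system}

We use the scaled Oberbeck--Boussinesq equations of Ref.~\cite{JML} in the
$x$--$z$ plane and put $p=-\psi>0$. The velocity $\bu=(u,w)$ is divergence free,
the temperature is $T=-z+\theta$, and the concentration $C$ has zero mean:
\begin{subequations}\label{field}
\begin{align}
\partial_t\bu+\bu\cdot\nabla\bu&=-\nabla P+\sigma\nabla^2\bu+\sigma R(\theta+C)\ez,\\
\partial_t\theta+\bu\cdot\nabla\theta&=w+\nabla^2\theta,\label{heat}\\
\partial_tC+\bu\cdot\nabla C&=L\nabla^2\zeta,\qquad \zeta=C+pT.\label{conc}
\end{align}
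\end{subequations}
Here $R$ is the Rayleigh number and $\sigma$ the Prandtl number. At the plates
$z=\pm1/2$ we impose $\bu=0$, $\theta=0$, and $\partial_z\zeta=0$. All fields have
lateral period $\lambda=2\pi/k$. Brackets denote the cell average,
$\|g\|^2=\av{|g|^2}$, and $\|\cdot\|_1$ is the $H^1$ norm. The conductive
concentration is $pz$. With $c=C-pz$ one has $\zeta=c+p\theta$. The mixing number
is $M=\sqrt{12}\,\|C\|/p$. By a solution we mean a finite-energy solution, which
in two dimensions is global and smooth for $t>0$.

The pure-fluid threshold $R_0$ at wave number $k$ is the lowest eigenvalue of
\begin{equation}
(k^2-\partial_z^2)^2f=R_0k^2\vartheta,\qquad (k^2-\partial_z^2)\vartheta=f,
\end{equation}
with $f=f'=\vartheta=0$ at the plates. It is simple, and $f,\vartheta>0$ between
the plates \cite{Yud}. Both profiles are even and analytic. Moreover
$f''(\pm1/2)>0$. Otherwise $(k^2-\partial_z^2)f$ would be nonnegative at the
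plates, hence positive inside by the maximum principle, and Hopf's lemma would
contradict $f'(\pm1/2)=0$.

We assume that the thresholds at the wave numbers $nk$, $n\ge2$, exceed $R_0$.
This holds for $k=\pi$: there $R_0\simeq1708$, while the others are bounded below
by their stress-free values, which are at least $125\pi^4/4>3000$.

Let $R=(1+\epsilon)R_0$ and $X=(\bu,\theta)$, with scalar product
$(X,X')=\av{\bu\cdot\bu'^*}/\sigma+R_0\av{\theta\theta'^*}$. After eliminating the
pressure,
\begin{equation}\label{Xeq}
\partial_tX+{\cal A}X+{\cal B}(X,X)={\cal F}.
\end{equation}
Here ${\cal B}(X,X')$ is the solenoidal part of $\bu\cdot\nabla X'$ and is
antisymmetric in $X'$, and ${\cal F}$ is the solenoidal part of
$(\sigma(RC+\epsilon R_0\theta)\ez,0)$. The operator ${\cal A}$ is self-adjoint,
with
\[
({\cal A}X,X)=\|\nabla\bu\|^2+R_0\|\nabla\theta\|^2-2R_0\av{w\theta}\ge0 .
\]
Its kernel is spanned by $\Phi=(if'/k,f,\vartheta)e^{ikx}$ and $\Phi^*$. We
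normalize $(\Phi,\Phi)=1$ and decompose
\begin{equation}
X=A\Phi+A^*\Phi^*+Y,\qquad A=(X,\Phi).
\end{equation}
Then $({\cal A}Y,Y)\ge\gamma\|Y\|_1^2$ for some $\gamma>0$. With
$\varphi=fe^{ikx}$ we monitor
\begin{equation}\label{defs}
V=R_0\av{C\varphi^*},\qquad
S=\frac{\av{f^2\partial_zC}}{p\av{f^2}}=-\frac{2\av{ff'C}}{p\av{f^2}},\qquad
\omega_0^2=pR_0\av{f^2}.
\end{equation}
In the conductive state $S=M=1$.

Throughout we fix $\sigma$, $k$, and arbitrary constants $\Lambda,\Lambda'$, and
consider
\begin{equation}\label{range}
0<L\le\Lambda p,\qquad |\epsilon|\le\Lambda'p,\qquad
p\le p_0(\sigma,k,\Lambda,\Lambda'),
\end{equation}
with $p_0$ sufficiently small. There is no lower bound on $L$. The constants $K$,
and those in $O(\cdot)$, may change from line to line. They are independent of
$p$, $L$, $\epsilon$, and the solution.

\section{Spatially extended oscillatory convection}\label{osc}

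{\bf Theorem 1.} {\em In the range (\ref{range}), every solution satisfies after
a finite time
\begin{equation}\label{bounds}
\|X\|\le K\sqrt p,\qquad \|Y\|+\|C\|\le Kp,
\end{equation}
and
\begin{equation}\label{hill}
\dot A=V+\rho_1,\qquad \dot V=-\omega_0^2S(t)A+\rho_2,\qquad
|\rho_1|\le Kp^{3/2},\quad|\rho_2|\le Kp^2 .
\end{equation}
If the initial data satisfy (\ref{bounds}) with some constant $K_0$, all of this
holds from $t=0$, with $K$ depending also on $K_0$.}

In the time $\tau=\omega_0t$, the variables $a=A/\sqrt p$ and
$b=V/(\omega_0\sqrt p)$ are bounded and obey $a'=b+O(\sqrt p)$ and
$b'=-Sa+O(\sqrt p)$. The proof occupies the next two subsections. Section
\ref{hopf} shows that $\omega_0$ may be replaced by $\omega_H$.

\subsection{Advection and solutal buoyancy}

Projecting Eq.~(\ref{Xeq}) onto $\Phi$ gives the first equation in (\ref{hill}),
with
\begin{equation}\label{rho1}
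\rho_1=\epsilon R_0\av{(c+\theta)\varphi^*}-({\cal B}(X,X),\Phi).
\end{equation}
Next we multiply Eq.~(\ref{conc}) by $R_0\varphi^*$ and integrate by parts. Since
$\varphi$ and $\nabla\varphi$ vanish at the plates,
\[
\dot V=R_0\av{C\,\bu\cdot\nabla\varphi^*}+LR_0\av{\zeta\nabla^2\varphi^*}.
\]
Write $\bu=A{\bf U}+A^*{\bf U}^*+\bu_Y$ with ${\bf U}=(if'/k,f)e^{ikx}$. Direct
differentiation gives
\begin{equation}\label{null}
{\bf U}\cdot\nabla\varphi^*=2ff',\qquad {\bf U}^*\cdot\nabla\varphi^*=0 .
\end{equation}
The second identity says that a single complex roll mode does not advect itself,
a fact familiar from weakly nonlinear theory \cite{BS}. Here it removes the only
term through which the critical flow could couple $\dot V$ to a lateral harmonic
of $C$. What remains is the lateral mean. We obtain the second equation in
(\ref{hill}), with
\begin{equation}\label{rho2}
\rho_2=R_0\av{C\,\bu_Y\cdot\nabla\varphi^*}+LR_0\av{\zeta\nabla^2\varphi^*}.
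\end{equation}

These identities are exact for all parameters. After an integration by parts,
$({\cal B}(X,X),\Phi)$ is a bounded quadratic form of $X$ in $L^2$. It vanishes
for $Y=0$, since products of critical modes have wave numbers $0$ and $\pm2k$.
Therefore
\begin{equation}\label{rhoest}
\begin{split}
|\rho_1|&\le K\big[|\epsilon|(\|X\|+\|c\|)+\|Y\|(|A|+\|Y\|)\big],\\
|\rho_2|&\le K\big[\|C\|\,\|Y\|+L(\|c\|+p\|X\|)\big].
\end{split}
\end{equation}
No derivative of $C$ appears, so boundary layers and striations are harmless. The
bounds in (\ref{hill}) now follow from (\ref{bounds}).

\subsection{Bounds on the fields}

In the energy $E=\|X\|^2/2+R\|c\|^2/(2p)$ the work of the solutal buoyancy
cancels:
\[
\dot E=-({\cal A}Y,Y)+\epsilon R_0\av{w\theta}
-\frac{RL}{p}\av{\nabla c\cdot\nabla(c+p\theta)}.
\]
The last term is at most $RLp\|\nabla\theta\|^2/4$. Hence
$\dot E\le-\gamma\|Y\|_1^2+K_1p(|A|^2+\|Y\|_1^2)$ for some $K_1$.

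To capture the thermal saturation we use a background profile, as in
Ref.~\cite{DC}. Let $j=f\vartheta-\av{f\vartheta}$, which is not identically
zero, and $\eta(z)=\int_{-1/2}^zj\,dz$, which vanishes at both plates. Equation
(\ref{heat}) gives $d\av{\eta\theta}/dt=\av{jw\theta}-\av{j\partial_z\theta}$,
where
\[
\av{jw\theta}\ge2\av{j^2}|A|^2-K\|Y\|(|A|+\|Y\|),\qquad
|\av{j\partial_z\theta}|\le K\|Y\|_1 .
\]
Put $G=E-\beta p\av{\eta\theta}$ with $2\beta\av{j^2}=K_1+2$. For small $p$,
Young's inequality yields
\begin{equation}\label{G}
\dot G\le-\tfrac{\gamma}{2}\|Y\|_1^2-p|A|^2+Kp^2 .
\end{equation}
With $N=\|C\|^2/p^2$ we also have
\begin{equation}\label{Gsize}
\tfrac14\|X\|^2-Kp^2\le G\le\|X\|^2+Kp(1+N).
\end{equation}

Multiplying Eq.~(\ref{conc}) by $C$ gives
$\dot N=-2Lp^{-2}\av{\nabla C\cdot\nabla(C+pT)}$. We use
$\|\nabla T\|^2=1+\|\nabla\theta\|^2$ and Poincar\'e's inequality with
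$q=\min(\pi,k)$ to get
\begin{equation}\label{N}
\dot N\le-q^2LN+L(1+\|\nabla\theta\|^2).
\end{equation}
Thus $H=G+p^2N/L$ satisfies $\dot H\le-(p\|X\|^2+p^2N)/K+Kp^2$. From
(\ref{Gsize}) and $L\le\Lambda p$ we have $LH\le K(p\|X\|^2+p^2N+p^2)$, so that
\[
\dot H\le-LH/K+Kp^2 .
\]
Eventually $H\le Kp^2/L$, and therefore $N\le K$. From then on (\ref{G}) and
(\ref{Gsize}) give $\dot G\le-pG/K+Kp^2$, so eventually $\|X\|^2\le Kp$.

Finally we multiply Eq.~(\ref{Xeq}) by $Y$. Since $({\cal B}(X,Y),Y)=0$ and
$\av{zw_Y}=0$,
\begin{equation}\label{Y}
\tfrac12\tfrac{d}{dt}\|Y\|^2+\gamma\|Y\|_1^2
\le K\big(\|X\|\,|A|+\|c\|+p\|X\|\big)\|Y\| .
\end{equation}
The bracket is $O(p)$, so eventually $\|Y\|\le Kp$. If the initial data satisfy
(\ref{bounds}), then $H(0)\le Kp^2/L$ and $G(0)\le Kp$, and the same three
inequalities give the bounds for all $t\ge0$. This proves Theorem 1.

\subsection{Hopf frequency}\label{hopf}

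Consider linear perturbations $\propto e^{\mu t+ikx}$ of the conductive state,
with $A=1$ and $|\mu-i\omega_0|\le\omega_0/2$. Take $p$ so small that
$\Lambda'\sqrt p\le1$. The constants in this subsection then do not depend on
$\Lambda'$.

The concentration balance reads $(\mu-L\nabla^2)\zeta=p(\mu\theta-w)$. The Neumann
Laplacian is self-adjoint and ${\rm Im}\,\mu\ge\omega_0/2$, so
$\|c\|\le K\sqrt p\,\|X\|$. A Neumann series solves the equation for $Y$
uniquely and analytically in $\mu$, with $\|Y\|+\|c\|\le K\sqrt p$. The
linearized Eqs.~(\ref{hill}), (\ref{rho1}), and (\ref{rho2}) then reduce the
eigenvalue condition to
\[
\mu^2-\epsilon R_0\av{f\vartheta}\mu+\omega_0^2=O(p^{3/2}).
\]
By Rouch\'e's theorem there is one root,
$\mu=i\omega_0+\epsilon R_0\av{f\vartheta}/2+O(p)$, and it is continuous in
$\epsilon$. If $\Lambda'$ is large enough, its real part changes sign within
(\ref{range}). The frequency at this oscillatory threshold is
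\begin{equation}
\omega_H=\omega_0\,[1+O(\sqrt p)] .
\end{equation}

\subsection{Standing waves and transients}

Let an overbar denote the average over a period of a periodic state, or over any
time interval longer than $1/p$ on which (\ref{bounds}) holds. By Theorem 1,
\[
\tfrac{d}{dt}{\rm Re}(A^*V)=|\dot A|^2-\omega_0^2S|A|^2+O(p^{5/2}),\qquad
|A^*V|\le Kp^{3/2}.
\]
For any state with $\overline{|A|^2}\ge\delta p$, periodic or chaotic, the mean
square frequency therefore obeys the sum rule
\begin{equation}\label{sum}
\omega_{\rm rms}^2\equiv\frac{\overline{|\dot A|^2}}{\overline{|A|^2}}
=\omega_0^2\left[\frac{\overline{S|A|^2}}{\overline{|A|^2}}+O(\sqrt p/\delta)\right].
\end{equation}
In a SW both $S$ and $|A|^2$ oscillate. The stratification must then be weighted
with the flow intensity, which the plain time average of Ref.~\cite{TTB} does not
do.

The Cauchy--Schwarz inequality applied to Eq.~(\ref{defs}) gives
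\begin{equation}\label{sqrt}
|S|\le S_*M,\qquad S_*=\frac{\|ff'\|}{\sqrt3\,\av{f^2}} .
\end{equation}
So the instantaneous frequency $\omega_0\sqrt S$ is at most
$\omega_0\sqrt{S_*M}$. Nothing more can be said for general transients.

{\bf Proposition 1.} {\em Let $M_0>0$, $0<\Omega^2\le S_*M_0$, and $\tau_1>0$.
There are mirror symmetric solutions for which, as $p\to0$,
\[
M(t)\to M_0,\qquad A(t)/A(0)-\cos(\Omega\omega_0t)\to0,
\]
uniformly for $0\le\omega_0t\le\tau_1$.}

To prove this, take $g=\alpha ff'+g_\perp$, where $g_\perp(z)$ is smooth, odd,
orthogonal to $ff'$, and zero near the plates. The profile $C=pg$ has
$S=-2\alpha\|ff'\|^2/\av{f^2}$ and $M^2=(S/S_*)^2+12\|g_\perp\|^2$. We can thus
arrange $S=\Omega^2$ and $M=M_0$. Note that $g'=0$ at the plates. Start from
$C=pg$ and $X=p^{3/4}(\Phi+\Phi^*)$.

The variables $a=A/p^{3/4}$ and $b=V/(\omega_0p^{3/4})$ satisfy
\[
a'=b+O(p^{1/4}),\quad b'=-Sa+O(p^{1/4}),\quad a(0)=1,\quad b(0)=0 .
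\]
As $S$ is bounded, Gronwall's inequality gives $\|X\|=O(p^{3/4})$ for
$\tau\le\tau_1$. Then
\[
\tfrac{d}{dt}\av{Cg}=\av{Cwg'}+L\av{\zeta g''}=O(p^{7/4}),
\]
and so $\av{Cg}/p=\|g\|^2+O(p^{1/4})$. Integrating (\ref{G}) shows that
$\int\|\nabla\theta\|^2dt$ is bounded on this interval, and (\ref{N}) then gives
$N\le\|g\|^2+O(\sqrt p)$. Together these imply $\|C/p-g\|^2=O(p^{1/4})$. Hence
$M\to M_0$, $S\to\Omega^2$, and $a\to\cos\Omega\tau$, as claimed.

Thus suitably stratified SW transients realize every point below the curve
$\omega/\omega_H=\sqrt{S_*M}$, for as many periods as one wishes.

\subsection{SW$\to$TW transition}

The coefficient $S$ in Eq.~(\ref{hill}) is real, so $A$ moves in the complex plane
under a central force. Its angular momentum $J={\rm Im}(AV^*)$ satisfies
\begin{equation}
|\dot J|=|{\rm Im}(\rho_1V^*+A\rho_2^*)|\le Kp^{5/2}.
\end{equation}
In a mirror symmetric state $A$ and $V$ are real multiples of one phase factor,
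and $J=0$. In a TW, $J=\omega|A|^2+O(p^2)$, which is of order $p^{3/2}$ for a
developed wave. To pass from $|J|\le\delta p^{3/2}$ to $|J|\ge2\delta p^{3/2}$
takes at least the time $\delta/(Kp)$, which is of order $|\psi|^{-1/2}$ Hopf
periods. The rapid conversion seen at $\psi=-0.25$ \cite{FL,JML} therefore cannot
remain rapid, compared with the period, at weak coupling.

\section{Relaxed traveling waves}\label{tw}

A TW is a nonconductive solution that depends on $x-vt$ and $z$, with
$v=\omega/k>0$. Its norms are constant, so (\ref{bounds}) holds at all times. We
put $\Omega=\omega/\omega_0$ and $\chi=2|A|/\omega$. The limiting comoving stream
function is
\begin{equation}
h_\chi=z-\chi f(z)\cos kx .
\end{equation}
Write $\{h,g\}=\partial_xh\,\partial_zg-\partial_zh\,\partial_xg$. Let $\cC_\chi$
be the unique minimizer of $\|\nabla g-\ez\|$ among all $g\in H^1$ with zero mean
and $\{h_\chi,g\}=0$. Define
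\begin{equation}
\Omega_\chi^2=\av{f^2\partial_z\cC_\chi}/\av{f^2},\qquad
M_\chi=\sqrt{12}\,\|\cC_\chi\| .
\end{equation}
The curve $(\Omega_\chi,M_\chi)$ depends only on $k$.

{\bf Theorem 2.} {\em
(a) Every TW in the range (\ref{range}) satisfies
\begin{equation}\label{twlaw}
|\Omega^2-S|\le K\sqrt p/\Omega .
\end{equation}
(b) Along any sequence of TWs with $p\to0$ and $\Omega$ bounded away from zero,
$\chi$ is bounded, $\Omega-\Omega_\chi\to0$, and $M-M_\chi\to0$.

(c) Every $\chi>0$ occurs. If $\Lambda'$ is large enough and $p$ small enough,
depending on $\chi$, then for each $L\le\Lambda p$ there is a TW with this $\chi$
at some $|\epsilon|\le\Lambda'p$, and its $\Omega$ lies in
$[\Omega_\chi/2,2\Omega_\chi]$.

(d) The ratio $M_\chi/\Omega_\chi$ is positive and continuous on $[0,\infty)$ and
equals $1$ at $\chi=0$. As $\chi\to\infty$, $\Omega_\chi\to0$ and
\begin{equation}\label{Gamma}
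\frac{M_\chi}{\Omega_\chi}\to
\Gamma=\lambda\sqrt{\frac38}\;\frac{\sqrt{\av{f^2}}}{\av f}>\lambda\sqrt{\frac38}.
\end{equation}}

Consequently there is a constant $K_*(k)$ such that, for each $\delta>0$ and all
small $p$, every TW with $\Omega\ge\delta$ obeys $\Omega/K_*\le M\le K_*\Omega$.
In this sense Eq.~(\ref{old}) is true. For $\lambda=2$, however,
$\Gamma>\sqrt{3/2}$, so it is not asymptotically exact even for relaxed TWs.

\subsection{Frequency}

Let $\xi$ be the stream function, with $u=-\partial_z\xi$, $w=\partial_x\xi$, and
$\xi=0$ at the bottom. With $h=z+\xi/v$, Eq.~(\ref{conc}) becomes
$v\{h,C\}=L\nabla^2\zeta$. Since $h$ is constant on each plate,
\begin{equation}\label{orth}
\av{\nabla C\cdot\nabla\zeta}=0,\qquad
\av{\nabla g\cdot\nabla\zeta}=0\quad\mbox{if }\{h,g\}=0 .
\end{equation}
The first relation gives $\|\nabla C\|\le p\|\nabla T\|$. Now
$\zeta=C-ph+p(\theta+\xi/v)$, so both relations together, with $g=h$, give
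$\|\nabla\zeta\|\le p\|\nabla(\theta+\xi/v)\|$. Hence
\[
\|c\|\le K\delta_1\|X\|_1,\qquad \delta_1=\sqrt p\,(1+1/\Omega).
\]

Because $S$ is bounded, (\ref{twlaw}) is trivial unless $\delta_1$ is small. The
time derivative in (\ref{Y}) vanishes. That inequality therefore gives both
$\|Y\|_1\le Kp$ and, for small $\delta_1$,
$\|Y\|_1+\|c\|\le K\delta_1|A|$. In particular $A\ne0$, and (\ref{rhoest}) yields
$|\rho_1|\le Kp|A|$ and $|\rho_2|\le Kp\delta_1|A|$.

Since $A,V\propto e^{-i\omega t}$, Eq.~(\ref{hill}) becomes
$(\omega_0^2S-\omega^2)A=\rho_2-i\omega\rho_1$. Thus
$|S-\Omega^2|\le K(\delta_1+\sqrt p\,\Omega)$. This bounds $\Omega$ and proves
(a).

\subsection{Advective mixing and diffusion}\label{mixing}

We write $h=h_\chi$. This function is analytic, so it has finitely many critical
values. We discard them and the values $\pm1/2$; the corresponding level sets
have zero area. Every other streamline is a smooth loop. We call it open if it
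winds around the periodic cell and closed otherwise.

On the line $x=\lambda/4$ one has $h=z$. A streamline meets this line at most
once, and transversally, so it is open exactly when it meets the line. There is
thus one open streamline $\ell_s$ for each remaining level $|s|<1/2$. Put
\begin{equation}
D(s)=\oint_{\ell_s}|\nabla h|\,dl,\qquad F(s)=\int_0^s\frac{\lambda\,ds'}{D(s')} .
\end{equation}

The next lemma is a version of the Prandtl--Batchelor homogenization argument
\cite{RY}, whose role for TWs is known \cite{BPS,HL}. We need it for velocity
fields that vary along the limit.

{\bf Lemma.} {\em $\cC_\chi=F(h)$ on the open streamlines, and
$\nabla\cC_\chi=0$ on the closed ones. Further, let $h_n\to h$ in $H^2$, and let
$\cC_n$ have zero mean and be bounded in $H^1$. Suppose that
$\{h_n,\cC_n\}\to0$ as distributions, and that
$\av{\nabla g_n\cdot(\nabla\cC_n-\ez)}\to0$ for all $H^1$-bounded sequences with
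$\{h_n,g_n\}=0$. Then $\cC_n\to\cC_\chi$ in $L^2$.}

Let $\cC$ be a weak $H^1$ limit of a subsequence. Then $\{h,\cC\}=0$. Take an
annulus filled with streamlines of levels $s_1\le s\le s_2$, none of them
discarded. On it $\cC=\tilde F(h)$ for some $\tilde F$.

Let $W$ be smooth, with $W'$ supported inside $(s_1,s_2)$. Define $g_n=W(h_n)$ on
the annulus, and continue it by the constants $W(s_1)$ and $W(s_2)$ on its two
sides. Since $h_n\to h$ uniformly, $g_n\in H^1$ for large $n$. Also
$\{h_n,g_n\}=0$, and $g_n$ converges in $H^1$. In the limit the coarea formula
gives
\[
\int W'(s)\left[\tilde F'(s)\oint|\nabla h|\,dl-\oint n_z\,dl\right]ds=0,
\qquad {\bf n}=\nabla h/|\nabla h| .
\]
The integral $\oint n_z\,dl$ is $\lambda$ on open streamlines and $0$ on closed
ones. So $\tilde F'=\lambda/D$ or $\tilde F'=0$, respectively. This fixes
$\nabla\cC$ almost everywhere and hence fixes $\cC$.

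The constant sequence $h_n=h$, $\cC_n=\cC_\chi$ satisfies the hypotheses, so
$\cC=\cC_\chi$. Absolute continuity along vertical lines near $x=\lambda/4$ shows
that $\cC_\chi-F(h)$ is a single constant on all open streamlines. This constant
is zero because $\cC_\chi$, being unique, is odd under the mirror glide
$(x,z)\to(x+\lambda/2,-z)$. The lemma is proved.

To prove (b), note that $\chi$ is bounded by (\ref{bounds}), and pass to a
subsequence on which it converges. Choose the origin so that $A=-i|A|$. The
comoving stream function of the TW is then $h_\chi+\xi_Y/v$, and
$\|\xi_Y/v\|_{H^2}\le Kp/v\to0$. Moreover $L/v\to0$ and $\|\nabla\theta\|\to0$.
By (\ref{orth}) the lemma applies to $\cC_n=C/p$. It also applies to
$\cC_n=\cC_{\chi_n}$, which shows that $\cC_\chi$ is $L^2$-continuous in $\chi$.
Since $S$ and $M$ are $L^2$-continuous functionals of $C/p$, (b) follows from
(a).

We need one more identity. Multiply $\{h,\cC_\chi\}=0$ by $f\sin kx$ and
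integrate by parts. The terms containing $\cos2kx$ cancel, leaving
$\chi\av{f^2\partial_z\cC_\chi}=-2\av{f\cos kx\;\cC_\chi}$. Therefore
\begin{equation}\label{Omchi}
\Omega_\chi^2=-\frac{2\av{f\cos kx\;\cC_\chi}}{\chi\av{f^2}}
=\frac{2\av{f^2\sin^2kx\;F'(h)\,{\bf 1}_{\rm open}}}{\av{f^2}}>0 .
\end{equation}
With $\cC_0=z$, this proves the first sentence of (d).

\subsection{Realization of the limiting curve}

Part (c) ensures that (b) is not empty. Fix $\chi>0$ and consider triples
$(\Omega,\epsilon,Y)$ with
\[
\Omega_\chi/2\le\Omega\le2\Omega_\chi,\qquad|\epsilon|\le\Lambda'p,\qquad
\|Y\|_{H^2}\le K_Yp .
\]
This set is convex, and compact when $Y$ carries the $H^1$ topology. For each
triple put $\omega=\omega_0\Omega$ and $A=-i\chi\omega/2$, which determines $X$.
By the Lax--Milgram theorem the linear comoving concentration equation has a
unique zero-mean solution. It depends continuously on the triple and satisfies
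(\ref{orth}). By the lemma, $S\to\Omega_\chi^2$ as $p\to0$, uniformly in the
triple and in $L$.

Let $Q$ project off the kernel of ${\cal A}$, and define
$Y'={\cal A}^{-1}Q[v\partial_xY-{\cal B}(X,X)+{\cal F}]$. Elliptic regularity
gives
\[
\|Y'\|_{H^2}\le K(|A|^2+\|C\|)+o(p)\le K'p ,
\]
with $K'$ independent of $K_Y$ and $\Lambda'$ for small $p$. We take $K_Y=K'$.

The relation $-i\omega V=-\omega_0^2SA+\rho_2$ holds, because its derivation used
only the concentration equation. With (\ref{rho1}) and (\ref{rhoest}) it gives
\[
(V+\rho_1)/A=\epsilon R_0\av{f\vartheta}-i\omega_0S/\Omega+{\cal R},\qquad
|{\cal R}|\le K''p ,
\]
where $K''$ is independent of $\Lambda'$ for small $p$. Define
\[
\epsilon'=-\frac{{\rm Re}\,{\cal R}}{R_0\av{f\vartheta}},\qquad
\Omega'=\Big(S-\frac{\Omega}{\omega_0}{\rm Im}\,{\cal R}\Big)^{1/2}.
\]
For $\Lambda'\ge K''/(R_0\av{f\vartheta})$ and small $p$, the continuous map
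$(\Omega,\epsilon,Y)\mapsto(\Omega',\epsilon',Y')$ takes the set into itself.
Schauder's theorem provides a fixed point. There $-i\omega A=V+\rho_1$, so all
components of Eqs.~(\ref{field}) are satisfied. This proves (c).

\subsection{Slow waves}

Let $\chi\to\infty$. There is $a_0>0$ such that $f\ge a_0y^2$, where $y=1/2-|z|$
is the distance from the plates. We call the region $y\ge(a_0\chi)^{-1/2}$ the
core. In it $\chi f\ge1$. Put
\[
s_*=\min_{0\le z\le1/2}(z+\chi f),\qquad
\frac12-\frac1{4a_0\chi}\le s_*\le\frac12 .
\]
The streamline $\ell_s$ is given by $\cos kx=(z-s)/(\chi f)$ for
$z_-\le z\le z_+$. Here $z_+$ is the first root of $z-s=\chi f$ above $s$, and
$z_-$ is the first root of $s-z=\chi f$ below $s$. Neither lies in the core. By
symmetry it suffices to consider $s\ge0$.

For $s<s_*$ we have $z_-<0$, so $\ell_s$ traverses the whole core. The region
below $\ell_s$ then converges in measure to $\{\cos kx>0\}$, uniformly in $s$.
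Since $\partial_zh=1$ at the bottom plate, Gauss' theorem gives
\begin{equation}\label{Dlim}
D(s)=\lambda+\chi\int_{\rm below\ \ell_s}(k^2f-f'')\cos kx\,dx\,dz
=2k\av f\chi\,[1+o(1)] .
\end{equation}

For $s>s_*$, the root $z_-$ lies above the point where the minimum $s_*$ is
attained. At that point $\chi f\le1/2$, so $\ell_s$ stays above the core, where
$f'\le0$ for large $\chi$. On the half of $\ell_s$ with $\cos kx\ge0$ we then have
$\partial_zh\ge1$, so $D(s)\ge\lambda/2$. Together with (\ref{Dlim}) this yields
\[
\chi F(s_*)\to\frac{\lambda}{4k\av f},\qquad F(1/2)=O(1/\chi).
\]

The function $(|\cC_\chi|-F(1/2))_+$ has zero gradient and vanishes on the open
streamlines. Hence $|\cC_\chi|\le F(1/2)$ everywhere. The part of the core with
$h>s_*$ is connected and is met by no open streamline. So $\cC_\chi$ is constant
there and equals its boundary value $F(s_*)$. Likewise $\cC_\chi=-F(s_*)$ in the
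part with $h<-s_*$. The area of the rest of the cell tends to zero. Therefore
\begin{equation}
\chi\,\cC_\chi\to-\frac{\lambda}{4k\av f}\,{\rm sgn}(\cos kx)\quad\mbox{in }L^2 .
\end{equation}
The concentration becomes a square wave, as far from monochromatic as in the
observed plateau profiles. The definition of $M_\chi$ and Eq.~(\ref{Omchi}) now
give
\begin{equation}
\chi M_\chi\to\frac{\sqrt3\,\lambda}{2k\av f},\qquad
\chi^2\Omega_\chi^2\to\frac{2}{k^2\av{f^2}} .
\end{equation}
This is Eq.~(\ref{Gamma}). The inequality there is strict because $f$ is not
constant. Theorem 2 is proved.

\subsection{Fast waves}

For small $\chi$ all streamlines are graphs,
$Z(x,s)=s+\chi f\cos kx+\chi^2ff'\cos^2kx+O(\chi^3)$, with $f$ evaluated at $s$.
Then $D/\lambda$ is the lateral mean of $[1+(\partial_xZ)^2]/\partial_sZ$, which
is $1+\chi^2(k^2f^2-ff'')/2+O(\chi^3)$. Inserting $\cC_\chi=F(h)$ and integrating
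by parts, we find
\begin{subequations}
\begin{align}
\Omega_\chi^2&=1-\chi^2\,\frac{\av{k^2f^4+3f^2f'^2}}{2\av{f^2}}+O(\chi^3),\\
M_\chi^2&=1-6\chi^2\av{(\tfrac14-z^2)(k^2f^2+f'^2)}+O(\chi^3).
\end{align}
\end{subequations}

As an illustration only, take $k=\pi$ and the approximate profile
$f=\cos^2\pi z$ of Ref.~\cite{HLM}. The two coefficients are then
$95\pi^2/96\simeq9.8$ and $7\pi^2/8+57/32\simeq10.4$, while $\Gamma=3/2$. The near
equality of these two different integrals accounts for the accuracy of
Eq.~(\ref{old}) close to onset. We expect $\Gamma$ to be approached only slowly,
since the layers outside the core have thickness $\chi^{-1/2}$. This may be why
the deviation is inconspicuous in simulations at $L=0.01$.

\section{Conclusion}\label{concl}

At weak negative Soret coupling, the frequency of convection is set by the
laterally averaged concentration gradient, weighted with the square of the
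critical velocity profile. The oscillator equation (\ref{hill}) holds for every
solution and uniformly in the P\'eclet number. It gives
$\omega^2/\omega_H^2\simeq S$ for TWs, the sum rule (\ref{sum}) for SWs and
chaotic states, and a lower bound on the duration of the SW$\to$TW transition.

The mixing number is related to the frequency only indirectly. For transients the
sharp statement is $\omega/\omega_H\lesssim\sqrt{S_*M}$. For relaxed TWs, $M$ and
$\omega/\omega_H$ agree up to a bounded factor, which runs from $1$ at onset to
the value $\Gamma$ of Eq.~(\ref{Gamma}) for slow waves.

We have not evaluated $p_0$ or the constants $K$, so the theorems make no
quantitative claim at $\psi=-0.25$. The value $\Gamma$ refers to taking $p\to0$
first and $\chi\to\infty$ afterwards, which excludes the final merging of TWs
with stationary rolls. Localized waves and the stability of the states are not
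treated.

\end{document}
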